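\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\thispagestyle{empty}
\begin{center}
\large\bf Sum rules and optimal bounds\\ for the decays of excited weak bosons
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{abstract}
We determine which branching ratios weak isospin permits for a heavy excited weak boson of any spin, decaying into transverse weak bosons and photons. For two and three bosons the allowed set is found completely. At every higher multiplicity there are exactly three linear sum rules. Apart from the neutral decay into $W^+W^-$, an isotriplet emits a photon with a probability of at least 7.4\%, and this bound is optimal. The two-boson branching ratios estimated earlier for the scalar triplet are not allowed.
\end{abstract}

\newpage

If the weak bosons are composite (ref.~1,2), they have excitations, which can decay into the ground states and into photons. In the model of Fritzsch the constituents are two fermions, the haplons. The p-wave levels are three isosinglets $S(J)$ and three isotriplets $T(J)$, with spin $J=0,1,2$. The members of a triplet are written $T(J,0)$ and $T(J,\pm)$.

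In ref.~3 the branching ratios of $T(0,0)$ and $T(0,+)$ into two and three bosons were estimated, using an ansatz for the weights of the channels. Here we drop the ansatz and find what holds for arbitrary dynamics, for any spin and for any number of bosons.

Two-boson decays have been studied with dimension-five operators for a singlet scalar (ref.~4), a triplet pseudoscalar (ref.~5) and spin-2 particles (ref.~6). For pions, multiparticle isospin constraints go back to Pais (ref.~7,8). Ref.~9 describes them by convex domains, an idea which we follow. The pion results do not settle our problem, since the photon is a superposition of an isovector and an isoscalar, and the two parts interfere. To our knowledge the three-boson domain (4), the completeness of the sum rules (6) and the multiboson photon bounds below are new.

Let $s$ and $c$ be the sine and cosine of the weak angle, with $s^2=0.231$ and $d=c^2-s^2=0.538$. The neutral bosons are
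\begin{equation}
Z=c\,W^3-s\,B,\qquad \gamma=s\,W^3+c\,B .
\end{equation}
The isosinglet $B$ couples to the mean charge of the haplons, which is $1/6$ in ref.~3. We make two assumptions:
\begin{itemize}
\item[(a)] The decay amplitudes into $W^1,W^2,W^3,B$ conserve weak isospin. The mixing (1) is the only isospin violation that is kept.
\item[(b)] The final bosons are transverse, and their masses are neglected.
\end{itemize}
Assumption (b) describes the regime in which the $Z$ and the photon share their amplitudes, as they do in ref.~3. It will be removed at the end for the two-boson decays of $T(0)$. Nothing is assumed about form factors, parity or $CP$. Decays into fermions are not counted.

Let $V$ be the space with the orthonormal basis $W^1,W^2,W^3,B$. The $n$-boson final state of the triplet component $T^a$ is a vector $\Psi^a$ in $V^{\otimes n}\otimes K$, where $K$ describes momenta and helicities. By (a) the three $\Psi^a$ are covariant, i.e.\ they rotate as an isovector.

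A channel is given by the numbers $N_W,N_Z,N_\gamma$. Let $O$ be its projector. The width of $T(J,0)$ is $\Gamma_0=\langle\Psi^3|O|\Psi^3\rangle$. For $T(J,+)$ and $T(J,-)$ we always take the mean of the two conjugate channels. Since $O$ commutes with rotations about the third axis, this mean is $\Gamma_\pm=\langle\Psi^1|O|\Psi^1\rangle$.

Two remarks will be used repeatedly. First, the isospin rotation by $\pi$ about the first axis changes $\Psi^1$ and $\Psi^3$ at most by a sign. It acts on $O$ in the same way as the reflection $B\to-B$. Therefore $O$ may be averaged with its reflected image, and {\it states with even and odd numbers $N_B$ of $B$-quanta do not interfere.}

Second, {\it for $n\ge3$ Bose statistics does not restrict the widths.} For any integer $J$ there are infinitely many orthogonal wave functions of spin $J$ in the region where the energies obey $E_1>\dots>E_n$. Multiply any covariant tensors by such functions and sum over the $n!$ permutations. The terms have disjoint supports, so the branching ratios are unchanged by the symmetrization. The words ``allowed'' and ``optimal'' refer to all states compatible with (a), (b), the spin and Bose statistics.

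We begin with two bosons. The covariant tensors are
\[
W^aB+BW^a,\qquad W^aB-BW^a,\qquad (W\times W)^a .
\]
The first is symmetric and the other two are antisymmetric, so they have orthogonal wave functions. The last two differ in $N_B$ by one. Hence nothing interferes. With weights $x_1,x_2,x_3\ge0$ for the three tensors, eq.~(1) gives
\begin{align}
\Gamma_0(WW)&=x_3,\nonumber\\
\Gamma_0(ZZ)=\Gamma_0(\gamma\gamma)&=2s^2c^2x_1,\nonumber\\
\Gamma_0(Z\gamma)&=d^2x_1+x_2,\\
\Gamma_\pm(W\gamma)&=c^2(x_1+x_2)+s^2x_3,\nonumber\\
\Gamma_\pm(WZ)&=s^2(x_1+x_2)+c^2x_3 .\nonumber
\end{align}
States with equal helicities have the exchange symmetry $(-1)^J$. States with opposite helicities exist for $J\ge2$, with either symmetry (ref.~10). Thus $x_2=x_3=0$ for $J=0$ and $x_1=0$ for $J=1$, while the weights are free for $J\ge2$.

Ref.~3 has $WW:ZZ:\gamma\gamma=0.333:0.197:0.018$, before phase space factors are applied. By (2) this is impossible for any spin. For spin zero the $WW$ channel is absent altogether.

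For three bosons the general covariant state is
\begin{equation}
\Psi^a=\sum_{(ijk)\ {\rm cyclic}}\Big[F_i\,W^a_i\,(W_j\cdot W_k)+G_i\,W^a_iB_jB_k+H_i\,B_i\,(W_j\times W_k)^a\Big].
\end{equation}
The lower indices label the bosons, and $F_i,G_i,H_i$ are vectors in $K$. Let $F,G,H$ be their means over $i$, and put
\begin{gather*}
f=\sum|F_i-F|^2,\qquad g=\sum|G_i-G|^2,\qquad h=\sum|H_i|^2,\\
\tau=2\,{\rm Re}\sum\langle F_i-F,G_i-G\rangle+3\sum|H_i-H|^2,\\
P=|c^2F+s^2G|^2,\qquad Q=|s^2F+c^2G|^2 .
\end{gather*}
{\it For any spin, the ten three-boson widths are allowed if and only if they have the form}
\begin{align}
\Gamma_0(WWZ)&=2c^2\,(3|F|^2+f)+2s^2h,\nonumber\\
\Gamma_0(WW\gamma)&=2s^2\,(3|F|^2+f)+2c^2h,\nonumber\\
\Gamma_0(ZZZ)&=9c^2P,\nonumber\\
\Gamma_0(ZZ\gamma)&=3s^2\,|3c^2F+(s^2-2c^2)G|^2+s^2g,\nonumber\\
\Gamma_0(Z\gamma\gamma)&=3c^2\,|3s^2F+(c^2-2s^2)G|^2+c^2g,\nonumber\\
\Gamma_0(\gamma\gamma\gamma)&=9s^2Q,\\
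\Gamma_\pm(WWW)&=12|F|^2+f,\nonumber\\
\Gamma_\pm(WZZ)&=3P+c^4f+s^4g+s^2c^2\tau,\nonumber\\
\Gamma_\pm(W\gamma\gamma)&=3Q+s^4f+c^4g+s^2c^2\tau,\nonumber\\
\Gamma_\pm(WZ\gamma)&=2s^2c^2\,(3|F-G|^2+f+g-\tau)+2h,\nonumber
\end{align}
{\it with arbitrary vectors $F,G$, with $f,g,h\ge0$, and with}
\begin{equation}
-2\sqrt{fg}\;\le\;\tau\;\le\;2\sqrt{fg}+3h .
\end{equation}

To derive (4), take first $a=3$. The terms with a charged pair are
\[
F_iW^3_i\,(W^1W^1+W^2W^2)_{jk},\qquad H_iB_i\,(W^1W^2-W^2W^1)_{jk}.
\]
They are mutually orthogonal and give the first two lines. The neutral part is $3F\,W^3W^3W^3+\sum G_iW^3_iB_jB_k$. Its $ZZZ$ component is $3c(c^2F+s^2G)$. The component in which only boson $i$ is a photon is
\[
s\,[\,3c^2F+(s^2-2c^2)G+(G_i-G)\,].
\]
The other two neutral channels follow by exchanging $s$ and $c$.

For $a=1$ the components $W^1W^1W^1$ and $W^1_iW^2_jW^2_k$ are $3F$ and $F_i$, which gives $\Gamma_\pm(WWW)$. If boson $i$ is $W^1$ and the others are neutral, they are in the state $F_iW^3W^3+G_iBB$. If boson $i$ is $W^2$, they are in the state $H_kW^3_jB_k-H_jB_jW^3_k$. Inserting (1) and using $\sum_{j<k}|H_j-H_k|^2=3\sum|H_i-H|^2$, we obtain the last three lines.

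The range (5) follows from the Schwarz inequality and $0\le\sum|H_i-H|^2\le h$. Every value in it occurs, since the vectors in (3) can be chosen freely. This completes the derivation.

The criterion is easy to apply, because (4) can be inverted:
\begin{align*}
18d\,|F|^2={}&(1+c^2)\Gamma_0(ZZZ)+c^2\Gamma_0(ZZ\gamma)\\
&-s^2\Gamma_0(Z\gamma\gamma)-(1+s^2)\Gamma_0(\gamma\gamma\gamma),\\
9d\,(|F|^2-|G|^2)={}&\Gamma_0(ZZZ)/c^2-\Gamma_0(\gamma\gamma\gamma)/s^2,\\
9d\,(3|F|^2-4\,{\rm Re}\langle F,G\rangle+|G|^2)={}&\Gamma_0(ZZ\gamma)/s^2-\Gamma_0(Z\gamma\gamma)/c^2 .
\end{align*}
The numbers $f,g,h$ then follow from the first, second and fourth line of (4). So the six neutral widths fix the four charged ones up to the single parameter $\tau$. The three-boson weights of ref.~3 are one ray in this seven-dimensional cone: $G=0$, $g=h=0$, $f=6|F|^2$.

We turn to an arbitrary number $n$ of bosons. Write $[\,q\,]_0$ for the sum of $q\,\Gamma_0$ over all $n$-boson channels, and define $[\,q\,]_\pm$ in the same way. Put
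\[
L_B=(c^2N_\gamma-s^2N_Z)/d,\qquad L_3=(c^2N_Z-s^2N_\gamma)/d .
\]
{\it For every $n\ge2$ the widths obey}
\begin{equation}
[1]_0=[1]_\pm,\qquad [L_B]_0=[L_B]_\pm,\qquad [L_3]_0+2[L_3]_\pm+[L_B]_0=n\,[1]_0 .
\end{equation}
{\it For $n\ge3$ and any spin, every linear relation valid for all allowed widths is a combination of these three.}

Let $N_1,N_2,N_3$ count the quanta $W^1,W^2,W^3$. After averaging over $B\to-B$, the operator $N_\gamma$ becomes $s^2N_3+c^2N_B$, and $N_Z$ becomes $c^2N_3+s^2N_B$. So $L_B$ and $L_3$ have the expectation values of $N_B$ and $N_3$. The first two rules hold because $1$ and $N_B$ are isoscalars. The third holds because
\[
\langle\Psi^1|N_3|\Psi^1\rangle=\langle\Psi^3|N_1|\Psi^3\rangle=\langle\Psi^3|N_2|\Psi^3\rangle .
\]
The rules are independent, since $1,L_B,L_3$ are independent functions on the neutral channels.

For the completeness we form $Y_0=[\,t^{N_W}x^{N_Z}y^{N_\gamma}]_0$ and the corresponding $Y_\pm$. These are expectation values of $X^{\otimes n}$, where $X$ has the eigenvalue $t$ on $W^1$ and $W^2$, $x$ on $Z$, and $y$ on $\gamma$. In the basis $(W^1,W^2,W^3;B)$,
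\[
X=\begin{pmatrix}A&v\\ v'^{\,T}&\eta\end{pmatrix},\qquad
A={\rm diag}(t,t,\xi),\qquad v=v'=-\frac{sc}{d}\,(0,0,\zeta)^T,
\]
with $\xi=c^2x+s^2y$, $\eta=s^2x+c^2y$ and $\zeta=\xi-\eta$. Put $D=t^2+\eta\zeta-\eta^2$, which has degree two. Arbitrary lists of widths correspond to arbitrary pairs $(Y_\pm/t\,;Y_0)$ of homogeneous polynomials in $\eta,\zeta,D$, of degrees $n-1$ and $n$. We have to show that the allowed pairs span a subspace of codimension at most three.

Consider real polynomial maps $\Phi$ from general $4\times4$ matrices to $3\times3$ matrices, with $\Phi(RXR'^{\,T})=R\,\Phi(X)R'^{\,T}$ for all isospin rotations $R,R'$. Let $\cal M$ be the space of the pairs $(\Phi_{11}/t\,;\Phi_{33})$, evaluated on our $X$.

If $\Phi$ has degree $n$, it is linear in $X^{\otimes n}$. Averaging over $R$ and $R'$ writes $\Phi_{ab}$ as a sum of terms $\langle\psi^a|X^{\otimes n}|\chi^b\rangle$ with real covariant tensors $\psi$ and $\chi$. Our $X$ is symmetric, so for $a=b$ each term is a difference of expectation values in the states $(\psi\pm\chi)/2$. Hence the elements of $\cal M$ of degree $n\ge3$ lie in the span of the allowed pairs.

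We may multiply $\Phi$ by the invariants $\eta$, $v^Tv$, $v^TAv'$, ${\rm tr}\,AA^T$ and $\det A$. Up to constants their values are
\[
\eta,\qquad \zeta^2,\qquad \xi\zeta^2,\qquad 2D+3\eta^2+\zeta^2,\qquad D\eta+D\zeta+\eta^3-\eta\zeta^2 .
\]
Thus $\cal M$ is closed under multiplication by $\eta,\zeta^2,\zeta^3,D$ and $D\zeta$. The maps $A$, the cofactor matrix of $A$, $AA^TA$, $vv'^{\,T}$ and $Av'v'^{\,T}$ give the elements
\[
m_1=(1;\xi),\quad m_2=(\xi;t^2),\quad m_3=(t^2;\xi^3),\quad (0;\zeta^2),\quad (0;\xi\zeta^2).
\]
The last two generate all multiples of $\zeta^2$ in the second slot. Using $m_1$ we get them in the first slot too. Modulo $\zeta^2$ one finds
\[
m_2-\eta m_1=(\zeta\,;D-2\eta\zeta),\qquad m_3-(D+2\eta^2)m_1+\eta m_2=(0\,;-D\zeta).
\]
Together with $D\zeta\,m_1$, the second element gives all multiples of $D\zeta$ in both slots.

Now take any pair. Multiples of $m_1$ remove the $\zeta$-independent part of its first slot. Multiples of $m_2-\eta m_1$ remove the part of its second slot that is divisible by $D$. What remains is a combination of $(\eta^{n-2}\zeta;0)$, $(0;\eta^n)$ and $(0;\eta^{n-1}\zeta)$. This proves the completeness.

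Next we ask whether the dynamics can suppress the photons. Let $p$ be the fraction of the $n$-boson width in which at least one photon is emitted. For $m\ge1$ define
\begin{equation}
p_m=\min_{F,G}\frac{|F|^2+|G|^2-|c^2F+s^2G|^2}{m|F|^2+|G|^2}.
\end{equation}
This is the smaller root of $mp^2-(m+1-c^4-ms^4)\,p+2s^2c^2=0$. It decreases with $m$, and $G=0$ shows that $p_m\le(1-c^4)/m$. {\it For any spin the following bounds hold:}
\begin{align}
&T(J,\pm),\ n\ge2: & p&\ge p_5\approx0.0745,\\
&T(J,0),\ n\ge3: & p&\ge p_5\approx0.0745,\\
&\text{singlet, or average over any multiplet},\ n\ge2: & p&\ge p_3\approx0.1234,\\
&\text{any state with odd }N_B: & p&>1/2 .
\end{align}
{\it The first three are optimal. Equality is possible in (8) for $n=3$, in (9) for $n=4$, and in (10) for a singlet of even spin and $n=2$.}

For $T(J,0)$ and $n=2$, eq.~(2) gives $p\ge1-2s^2c^2$ once the channel $W^+W^-$ is left out. So this channel is the only exception to the bound $p_5$. For spin zero there is no exception.

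For the proof let $k$ be the number of neutral bosons, and fix their positions. The event contains no photon if they are in the state $Z^{\otimes k}$. The reflection $B\to-B$ maps $Z$ to $Z'=cW^3+sB$, and $\langle Z|Z'\rangle=d$. The part of $Z^{\otimes k}$ with odd $N_B$ is $(Z^{\otimes k}-Z'^{\otimes k})/2$. Its squared norm is $(1-d^k)/2<1/2$, which proves (11).

In general we average the projectors on $Z^{\otimes k}$ and $Z'^{\otimes k}$. The largest eigenvalue of the average is $(1+d^k)/2$. If $w_k$ is the probability of finding $k$ neutral bosons, then
\begin{equation}
p\ge\sum_k w_k\,\frac{1-d^k}{2}.
\end{equation}
Charge conservation makes $n-k$ odd for $T(J,\pm)$ and even for $T(J,0)$. If $k$ is odd, (12) gives $p\ge s^2>p_5$. If $k$ is even, it gives $p\ge2s^2c^2(1-w_0)$.

We now show that $w_0\le5/7$ for $n\ge5$. This step is a pion problem of the kind treated in ref.~7,8, and we give a direct argument. Let $E$ project on the states made of $W^1$ and $W^2$ only. Let $\Pi$ project on isospin one with the given value of $I_3$. Then $w_0\le\|E\Pi E\|$. On the states with this $I_3$,
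\[
\Pi=\frac32\int_{-1}^1dz\;\delta(z)\,U(z),
\]
where $U(z)$ is the rotation about the second axis by the angle $\arccos z$, compressed to these states. The Wigner function is $\delta(z)=z$ for $I_3=0$ and $\delta(z)=(1+z)/2$ for $I_3=\pm1$.

Compressed to the span of $W^1$ and $W^2$, the rotation is ${\rm diag}(z,1)$. Let $E_j$ project on the states with $j$ factors $W^1$ and $n-j$ factors $W^2$. Then $E\Pi E$ is the compression of
\[
\sum_j\mu_jE_j,\qquad \mu_j=\frac32\int_{-1}^1dz\;\delta(z)\,z^j ,
\]
to the given $I_3$. A rotation by $\pi/2$ about the third axis exchanges $E_j$ with $E_{n-j}$, and at fixed $I_3$ it is only a phase. So we may replace $\mu_j$ by $\nu_j=(\mu_j+\mu_{n-j})/2$.

For $I_3=0$ we need even $n\ge6$. Here $\mu_j=3/(j+2)$ for odd $j$, and $\mu_j=0$ for even $j$. Hence $w_0\le\max\nu_j\le\frac32(\frac13+\frac17)=\frac57$.

For $I_3=\pm1$ we need odd $n\ge5$. The $\mu_j$ form the sequence $\frac32,\frac12,\frac12,\frac3{10},\frac3{10},\frac3{14},\dots$ Thus $\nu_0=\nu_n\le6/7$, and all other $\nu_j$ are at most $2/5$. The projectors $E_0$ and $E_n$ have rank one. Each has the weight $2^{-n}\binom{n}{(n+1)/2}\le5/16$ at the given $I_3$. Therefore
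\[
w_0\le\frac25+\Big(\frac67-\frac25\Big)\cdot\frac58=\frac{24}{35}<\frac57 .
\]
In both cases $p\ge\frac47s^2c^2>0.10>p_5$.

Two cases are left. For $T(J,\pm)$ and $n=3$ the total width in (4) is $15|F|^2+3|G|^2+2f+g+2h$. By (5) the width with photons is at least
\[
3\,(|F|^2+|G|^2-P)+\big[f+g-(c^2\sqrt f+s^2\sqrt g)^2\big]+(2-3s^2c^2)\,h .
\]
The three terms are at least $p_5(15|F|^2+3|G|^2)$, $p_2(2f+g)$ and $\frac58\cdot2h$. This proves (8). Equality holds if $f=g=h=0$ and $F,G$ minimize (7) for $m=5$.

For $T(J,0)$ and $n=4$, the part with odd $N_B$ is covered by (11). The part with even $N_B$ is
\[
\Psi^a=\sum_{i<j}(W_i\times W_j)^a\,\big(F_{ij}\,W_k\cdot W_l+G_{ij}\,B_kB_l\big),
\]
where $k,l$ label the other two bosons and $F_{ji}=-F_{ij}$. This form is general, because four isovectors contain isospin one six times, and the six tensors multiplying $F_{ij}$ are independent.

For $a=3$ the terms with two neutral bosons are mutually orthogonal, and no term has four. Their total width is $2\sum_{i<j}(|F_{ij}|^2+|G_{ij}|^2)$, of which $2\sum_{i<j}|c^2F_{ij}+s^2G_{ij}|^2$ is free of photons. Contracting the indices of the charged part gives
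\[
\Gamma_0(WWWW)=2\sum_i\Big|\sum_jF_{ij}\Big|^2\le8\sum_{i<j}|F_{ij}|^2 .
\]
The inequality holds because the Laplacian of the complete graph on four points has the largest eigenvalue 4. It is saturated by $F_{ij}=\phi_i-\phi_j$. The total width is thus at most $2\sum_{i<j}(5|F_{ij}|^2+|G_{ij}|^2)$, and (7) gives (9). Equality holds for $F_{ij}=\phi_i-\phi_j$, with $G_{ij}/F_{ij}$ equal to the minimizing ratio in (7).

For (10) it is enough to look for a photon among bosons 1 and 2. Their reduced density matrix commutes with isospin. It is therefore a mixture of singlets, averaged triplets and averaged quintets.

A singlet $F\,W\cdot W+G\,BB$ gives the ratio (7) with $m=3$. An averaged triplet gives at least $2s^2/3$, by (12) for its charged members. The five symmetric traceless states of the quintet give $0,0,s^2,s^2$ and $\frac23(1-c^4)$. Since $s^2\ge(1-c^4)/2$, both averages are at least $(1-c^4)/3\ge p_3$. This proves (10) and its optimality. The argument still applies if any other particles accompany two or more transverse bosons, provided isospin is conserved.

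There is also a simple upper bound. A rotation by the angle $\arccos z$ about the second axis gives $\langle\gamma|R|\gamma\rangle=c^2+s^2z$. Projecting $\gamma^{\otimes n}$ on isospin $I$, we find for the neutral member of any multiplet
\begin{equation}
\frac{\Gamma(n\ \text{photons})}{\Gamma(n\ \text{bosons})}\le\frac{2I+1}{2}\int_{-1}^1dz\;(c^2+s^2z)^n\,P_I(z),
\end{equation}
where $P_I$ is the Legendre polynomial. For $n\ge3$ the projected state attains the bound for any spin. For $I=0$ and $n=2$ we recover the 61\% of ref.~4. For a triplet the bound is 36\% for $n=2$ and 42\% for $n=3$.

The mass considered in ref.~3 is 0.25 TeV, where the boson masses matter. The results above then hold only approximately, and we have no estimate of the error for general dynamics. Decays into longitudinal bosons can also evade the photon bounds. But the conflict with ref.~3 does not depend on assumption (b), as we now show.

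The vertex of $T(0)$ with two isovectors is $\epsilon^{abc}$ times
\[
u_1\;e_1\cdot e_2+u_2\;(e_1\cdot k_2)(e_2\cdot k_1)+u_3\;\epsilon_{\mu\nu\rho\sigma}e_1^\mu e_2^\nu k_1^\rho k_2^\sigma .
\]
Here $k_i$ and $e_i$ are the momenta and polarizations, and the $u_i(k_1^2,k_2^2)$ are arbitrary form factors. Each structure is even under the exchange of the two bosons, so the $u_i$ are antisymmetric. They vanish for $W^+W^-$, where $k_1^2=k_2^2$. The $W^3W^3$ vertex vanishes since $\epsilon^{333}=0$.

The four two-boson widths of $T(0,0)$ in ref.~3 have the weights $\frac13$, $\frac13c^4$, $\frac23s^2c^2$ and $\frac13s^4$. These are the weights of $W^+W^-$ and $W^3W^3$. Under (a) both amplitudes are zero, for all masses, polarizations and form factors. The neutral channels can arise only from $W^3B$.

For orientation we evaluate the lowest operator, $T^aW^a_{\mu\nu}B^{\mu\nu}$, whose pseudoscalar analog is treated in ref.~5. Summing over all polarizations multiplies the widths (2) by $\sqrt\lambda\,(\lambda+6r_1r_2)$. Here $r_i=M_i^2/M_T^2$ and $\lambda=(1-r_1-r_2)^2-4r_1r_2$. For $M_T=0.25$ TeV the shares of the two-boson width are:
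\begin{center}
\begin{tabular}{lcc}
 & this operator & ref.~3\\
$T(0,0)\to W^+W^-$ & 0 & 0.66\\
$T(0,0)\to ZZ$ & 0.20 & 0.16\\
$T(0,0)\to Z\gamma$ & 0.28 & 0.14\\
$T(0,0)\to\gamma\gamma$ & 0.52 & 0.04\\
$T(0,+)\to W^+Z$ & 0.16 & 0.73\\
$T(0,+)\to W^+\gamma$ & 0.84 & 0.27
\end{tabular}
\end{center}
At this mass the channels $WWZ$, $WZZ$ and $ZZZ$ are closed for real bosons, their thresholds being 252, 263 and 274 GeV. Ref.~3 assigns 21\%, 8\% and 5\% to them.

At the LHC a scalar triplet should thus be sought in the channels $\gamma\gamma$ and $W\gamma$. A signal in $W^+W^-$ would require isospin violation beyond (1), for example a mixing of $T(0,0)$ with $S(0)$. For a heavy triplet of any spin, at least 23\% of the transverse two-boson decays of the charged members are $W\gamma$. We make no statement about the production rates.

The photon signal is stronger if the haplon dynamics conserves $G$-parity, as $QCD$ does. Then the $W$ is even, while $B$ is odd. The bosons $T(0)$, $T(2)$ and $S(1)$ are odd, like the mesons $a_0$, $a_2$ and $h_1$, so their final states have odd $N_B$. By (11), more than half of their transverse multiboson decays contain a photon.

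If a heavy triplet is found, the conditions (2), (4), (5) and (6) will test its isospin without any knowledge of the forces that bind it.

\end{document}
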